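\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Pp}{\mathbb{P}^2}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\Kl}{\mathbb{K}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Rectangle systems and minimal finite models of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cianci and Ottina that the minimal finite models of the real projective plane have 13 points, that those of the torus and the Klein bottle have 16, and that each of these surfaces has exactly two. The bounds and the classifications follow together from one elementary lemma on group presentations and one double count. The argument needs only the fundamental group, and so it identifies all connected 13-point spaces with non-free fundamental group, and all connected 16-point spaces whose fundamental group is not the free product of a cyclic group and a free group. We also prove that spaces with at most 12 points have torsion-free homology.
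\end{abstract}

\maketitle

\section{Introduction}

By a theorem of McCord \cite{McC}, every compact polyhedron has the weak homotopy type of a finite topological space. Such a space is a \emph{finite model} of the polyhedron, and it is \emph{minimal} if no finite model has fewer points. Barmak and Minian \cite{BM} found the minimal finite models of spheres and graphs. The cases of the projective plane and the torus were posed as problems in \cite{HVW,Bar}, and Adamaszek \cite{Ad} verified by computer that the projective plane needs 13 points.

Cianci and Ottina \cite{CO} settled these problems by their method of poset splitting. They proved that a connected space with at most 12 points has free fundamental group and torsion-free homology, and that the torus and the Klein bottle need 16 points. They also found all the minimal models of the three surfaces. Their proof uses localizations of categories, a spectral sequence applied to covering spaces, and two long case analyses on the numbers of maximal and minimal points. Building on it, Dan{\i}\c{s} and \"O\u{g}\"ut \cite{DO} showed by a further case analysis that the two models of the projective plane are the only 13-point posets with torsion in $H_1$.

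In this article we prove the following three statements about a finite connected T$_0$--space $X$. They contain all the results of \cite{CO,DO} just mentioned.
\begin{itemize}
\item If $\pi_1(X)$ is not free then $\#X\geq 13$. Equality holds for exactly two spaces, both models of the projective plane (Theorem \ref{theo_13}).
\item If some integral homology group of $X$ has torsion then $\#X\geq 13$ (Theorem \ref{theo_torsion}).
\item If $\pi_1(X)$ is not the free product of a cyclic group and a free group then $\#X\geq 16$. Equality holds for exactly four spaces, two models of the torus and two of the Klein bottle (Theorem \ref{theo_16}).
\end{itemize}

We present $\pi_1(X)$ by the bipartite graph of maximal and minimal points, in which each of the other points fills a rectangle. The main new step is to pass to a dual presentation, on the graph whose vertices are the rectangles. It shows that at least six rectangles are needed in the first statement and seven in the third. After this, both case analyses are replaced by a table with eight entries. The two entries that survive are cases of equality in a double count, and the equalities lead directly to the models.

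Several ingredients have earlier sources. Counting the points which lie neither below a given maximal point nor above a given minimal point is the idea of \cite[Lemmas 5.2 and 6.1]{CO}. For posets of height two, the description by a bipartite graph with coned rectangles is used in \cite{DO} to compute $H_1$. The abstract of \cite{DO2} states that torsion in $H_1$ requires six non-extremal points, which is the homological form of the first half of Corollary \ref{coro_l}. Other presentations of the fundamental group of a poset appear in \cite{BM2}. Deleting a simplex and examining what remains, as in Lemma \ref{lemma_small}, is a familiar device for bounding triangulations; see \cite{ABHK}. The proof of Theorem \ref{theo_torsion} is a shortened form of the one in \cite{CO}.

No result of these papers is assumed. The lower bounds in \cite{CO} pass through two intermediate theorems on splittings, which our proof does not need. For completeness we prove them as well, in the last section.

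\section{Preliminaries}

In this section we fix notation for finite spaces and prove the lemma on presentations that will be used throughout.

\subsection*{Finite spaces}

A finite space which is not T$_0$ is homotopy equivalent to a T$_0$--space with fewer points. Finite T$_0$--spaces are the same as finite posets, and a finite poset $X$ is weakly equivalent to its order complex $\K(X)$, whose simplices are the chains of $X$ \cite{McC}. We compute all invariants of $X$ in $\K(X)$. Homology has integer coefficients.

Let $U_p=\{q: q\leq p\}$ and $F_p=\{q:q\geq p\}$. Both are cones. Put $\widehat U_p=U_p-\{p\}$, $\widehat F_p=F_p-\{p\}$ and $\lk(p)=\widehat U_p\cup\widehat F_p$. Then $\K(\lk(p))$ is the join of $\K(\widehat U_p)$ and $\K(\widehat F_p)$, and $\K(X)$ is obtained from $\K(X-\{p\})$ by attaching a cone over $\K(\lk(p))$.

We write $M$, $N$ and $B$ for the sets of maximal, minimal and remaining points of $X$, and $m$, $n$, $l$ for their cardinalities.

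\subsection*{Groups up to free factors}

Write $G\sim G'$ if $G*F\cong G'*F'$ for some finitely generated free groups $F$ and $F'$. We use the Grushko decomposition \cite{SW}: a finitely generated group $G$ is a free product $G_1*\dots*G_k*F$, where $F$ is free and the $G_i$ are nontrivial, freely indecomposable and not infinite cyclic, and the $G_i$ are unique up to order and isomorphism.

Let $\rho(G)$ be the least number of generators of $G_1*\dots*G_k$. It depends only on the $\sim$--class of $G$, and it is at most the size of any generating set of $G$. We have $\rho(G)=0$ if and only if $G$ is free, and $\rho(G)\leq 1$ if and only if $G$ is the free product of a cyclic group and a free group. The fundamental groups of the torus and the Klein bottle are not cyclic, and they are freely indecomposable because they have nontrivial centre. Hence they have $\rho=2$.

\begin{lemma}\label{lemma_elim}
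Let $G$ have a finite presentation with generating set $S\sqcup T$ in which every relation has the form $s=ws'$, where $s,s'\in S\cup\{1\}$ and $w$ is a word in $T$. Form a graph on $S\cup\{1\}$ with an edge from $s$ to $s'$, labelled $w$, for each relation. Then
\[G\sim\langle\, T\mid \text{labels of the closed walks of this graph}\,\rangle .\]
In particular, $\rho(G)\leq\#T$.
\end{lemma}

\begin{proof}
Choose a spanning tree and a root in each component, taking $1$ as a root. The relations of the trees eliminate every non-root $s$ as $s=w_sz$, where $z$ is its root and $w_s$ is the label of the tree path from $s$ to $z$. Every other relation becomes $w_sz=ww_{s'}z$, that is, $w_s^{-1}ww_{s'}=1$. These words normally generate the labels of all closed walks. The roots other than $1$ no longer occur in any relation, so they generate a free factor.
\end{proof}

Let $\Lambda$ be a finite simple graph with a family $\mathcal S$ of subgraphs. Let $G(\Lambda,\mathcal S)$ be the group generated by the oriented edges of $\Lambda$, reversal being inversion, whose relators are the closed walks in the members of $\mathcal S$.

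\begin{rem}\label{rem_forest}
Let $Y$ be obtained from $\Lambda$ by attaching a disc along every cycle contained in a member of $\mathcal S$. Then $G(\Lambda,\mathcal S)$ is the fundamental group of $Y$ with all its vertices identified. Hence it is $\sim$--equivalent to the free product of the fundamental groups of the components of $Y$. Collapsing the trees of a forest is a homotopy equivalence, so setting the edges of a forest equal to $1$ does not change the $\sim$--class of $G(\Lambda,\mathcal S)$.
\end{rem}

\section{Rectangle systems}

In this section we attach a rectangle system to a poset and obtain two upper bounds for $\rho$.

\begin{definition}
A \emph{rectangle system} $\RR$ is a finite bipartite graph $\Gamma$, with parts $M$ and $N$, together with a finite family $(R_p)_{p\in B}$ of complete bipartite subgraphs. The \emph{rectangle} $R_p=M_p\times N_p$ has non-empty \emph{sides} $M_p\subseteq M$ and $N_p\subseteq N$, of cardinalities $\alpha_p$ and $\beta_p$. It is a \emph{square} if $\alpha_p=\beta_p=2$. It \emph{avoids} a pair $(x,y)\in M\times N$ if $x\notin M_p$ and $y\notin N_p$.

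The \emph{size} of $\RR$ is $m+n+l=\#M+\#N+\#B$. We put $G(\RR)=G(\Gamma,\{R_p\})$ and $\rho(\RR)=\rho(G(\RR))$.
\end{definition}

The loops of a complete bipartite graph are generated by its $4$--cycles. So if $g_{xy}$ is the edge from $x\in M$ to $y\in N$, the relations given by $R_p$ say that
\begin{equation}\label{eq_rect}
\text{for all $x,x'\in M_p$, the element $g_{xy}\,g_{x'y}^{-1}$ is independent of $y\in N_p$.}
\end{equation}

A finite connected poset $X$ with more than one point determines a system $\RR_X$ of size $\#X$. The graph $\Gamma$ joins $x\in M$ to $y\in N$ when $y<x$, and the sides of $R_p$ are $M_p=M\cap F_p$ and $N_p=N\cap U_p$.

\begin{prop}\label{prop_pi1}
The graph $\Gamma$ is connected, the map $\pi_1(\Gamma)\to\pi_1(X)$ is onto, and its kernel is normally generated by the loops in the rectangles. Hence $\pi_1(X)\sim G(\RR_X)$.
\end{prop}

\begin{proof}
We use induction on $\#X$. If $B=\varnothing$ then $\K(X)=\Gamma$. Otherwise take $p\in B$. Its link is a join of non-empty complexes, so it is connected, and therefore so is $X-\{p\}$. By van Kampen's theorem, $\pi_1(X)$ is the quotient of $\pi_1(X-\{p\})$ by the normal closure of the image of $\pi_1(\lk(p))$.

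The bipartite graph of the poset $\lk(p)$ is $R_p$, so by induction $\pi_1(R_p)\to\pi_1(\lk(p))$ is onto. The system of $X-\{p\}$ is $\RR_X$ with $R_p$ omitted. Applying the inductive hypothesis to $X-\{p\}$ completes the proof.
\end{proof}

\begin{prop}\label{prop_avoid}
For every rectangle system $\RR$ and every $(u,v)\in M\times N$,
\[\rho(\RR)\leq\sum_{R_p\text{ avoids }(u,v)}(\alpha_p-1).\]
\end{prop}

\begin{proof}
The edges containing $u$ or $v$ form a forest. Set them equal to $1$, and let $S$ be the set of the other edges. We rewrite \eqref{eq_rect} for each $p$.

If $u\in M_p$, it becomes $g_{xy}=g_{xy'}$ for $x\in M_p$ and $y,y'\in N_p$. If $v\in N_p$, it becomes $g_{xy}=g_{x'y}$ for $x,x'\in M_p$ and $y\in N_p$. If $R_p$ avoids $(u,v)$, fix $x_p\in M_p$ and introduce a generator $t_{px}$ for each $x\in M_p-\{x_p\}$. Then \eqref{eq_rect} becomes $g_{xy}=t_{px}\,g_{x_py}$ for $y\in N_p$.

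Now apply Lemma \ref{lemma_elim}, with $T$ the set of all the $t_{px}$.
\end{proof}

\subsection*{The dual graph}

Let $H$ be the simple graph on $B$ in which distinct $p$ and $q$ are adjacent when $R_p$ and $R_q$ share an edge. For $v\in M\cup N$, let $H_v$ be the subgraph \emph{induced} by the $p$ such that $v$ is a vertex of $R_p$.

\begin{prop}\label{prop_dual}
$G(\RR)\sim G(H,\{H_v\})$.
\end{prop}

\begin{proof}
For each $p$, replace the relations \eqref{eq_rect} by new generators $s_{pv}$, one for each vertex $v$ of $R_p$, and the relations
\[g_{xy}=s_{px}^{-1}s_{py}\qquad(x\in M_p,\ y\in N_p).\]
This only adds a free factor $\mathbb Z$. Indeed, the relations along a spanning tree of $R_p$ eliminate all the $s_{pv}$ but one, and the others then say that the loops of $R_p$ are trivial.

Next eliminate the $g_{xy}$, discarding those which lie in no rectangle, since they are free generators. What remains is the relation
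\[s_{px}s_{qx}^{-1}=s_{py}s_{qy}^{-1}\]
for each edge $xy$ common to two rectangles $R_p$ and $R_q$. If $p$ and $q$ are adjacent then $R_p\cap R_q$ is a rectangle, so it is connected. These relations therefore say that $s_{pv}s_{qv}^{-1}$ takes the same value $t_{pq}$ at all the common vertices $v$.

Adding the $t_{pq}=t_{qp}^{-1}$ as generators, we obtain a presentation whose relations are $s_{pv}=t_{pq}s_{qv}$, one for each $v$ and each edge $pq$ of $H_v$. Apart from the isolated vertex $1$, the graph of Lemma \ref{lemma_elim} is the disjoint union of the $H_v$. The result follows from that lemma.
\end{proof}

\begin{lemma}\label{lemma_small}
Let $H$ be a simple graph with $l$ vertices, let $\mathcal S$ be a family of induced subgraphs, and let $G=G(H,\mathcal S)$. If $l\leq5$ then $\rho(G)=0$, and if $l=6$ then $\rho(G)\leq 1$.
\end{lemma}

\begin{proof}
Call a cycle \emph{filled} if it is induced in $H$ and lies in a member of $\mathcal S$. Cutting cycles along chords shows that the filled cycles suffice as relators. We claim that
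\begin{equation}\label{eq_clique}
\rho(G)\leq \operatorname{rank}H_1(H-Q)\quad\text{if $Q$ is an edge or a filled triangle,}
\end{equation}
where $H-Q$ is obtained by deleting the vertices of $Q$.

Set a spanning tree of $Q$ and a spanning forest of $H-Q$ equal to $1$. All the edges of $Q$ become trivial. Let $T$ consist of the other edges of $H-Q$, and $S$ of the edges oriented from $H-Q$ to $Q$. An induced cycle other than $Q$ meets $Q$ in the empty set, a vertex or an edge. So its relation is $w=1$ or $s^{-1}ws'=1$, with $w$ a word in $T$, and Lemma \ref{lemma_elim} gives \eqref{eq_clique}.

Adding isolated vertices, we may assume that $l$ is $5$ or $6$. If no cycle is filled then $G$ is free, and if a triangle is filled then \eqref{eq_clique} gives the result. So assume that there are filled cycles and that all have length at least $4$. Let $a,b,c,d$ be consecutive vertices of one of them. Then $ac$ and $bd$ are not edges.

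\underline{Case 1}: $l=5$. Let $e$ be the fifth vertex. Take $Q=de$ if this is an edge, and $Q=ab$ otherwise. In both cases $H-Q$ is a forest.

\underline{Case 2}: $l=6$. Let $e,f$ be the other vertices and suppose that $\rho(G)\geq2$. By \eqref{eq_clique}, the four vertices outside any edge span at least five edges. Hence $ef$ is not an edge. Applying the same fact to $ab$, $bc$ and $cd$ shows that all pairs other than $ac$, $bd$, $ef$ are edges. So $H$ is the octahedron. Its induced cycles of length at least $4$ are the three equators, and these have no edges in common. Thus $G$ is free, a contradiction.
\end{proof}

\begin{coro}\label{coro_l}
A rectangle system with $\rho\geq1$ has at least six rectangles, and one with $\rho\geq2$ has at least seven.
\end{coro}

\section{Setting up}

We now carry out the count on which both classifications rest.

\begin{prop}\label{prop_count}
Let $r\in\{1,2\}$ and let $\RR$ be a rectangle system with $\rho(\RR)\geq r$. Then $\RR$ has size at least $10+3r$. If equality holds and $m\leq n$, then:
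\begin{enumerate}
\item $(m,n,l)$ is $(3,4,6)$ if $r=1$ and $(4,4,8)$ if $r=2$;
\item all the rectangles are squares, each $x\in M$ lies outside exactly $2r$ of them, and each pair in $M\times N$ is avoided by exactly $r$ of them;
\item no two of the squares share more than one edge.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the size is at most $10+3r$. By symmetry we may assume that $m\leq n$. Discard the rectangles which have a side of cardinality $1$, since they contain no cycles. By Corollary \ref{coro_l} we have $l\geq5+r$, so $m+n\leq 5+2r$ and $m\leq4$. By Proposition \ref{prop_avoid} every pair is avoided by some rectangle, so $m\geq3$.

For $x\in M$ let $\sigma_x=\sum_{p:\,x\notin M_p}(\alpha_p-1)$. Summing Proposition \ref{prop_avoid} over the pairs $(x,y)$ with $y\in N$ gives
\begin{equation}\label{eq_y}
rn\leq\sum_{p:\,x\notin M_p}(\alpha_p-1)(n-\beta_p)\leq(n-2)\sigma_x .
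\end{equation}
On the other hand, as $m\in\{3,4\}$,
\begin{equation}\label{eq_x}
\sum_{x\in M}\sigma_x=\sum_{p\in B}(\alpha_p-1)(m-\alpha_p)\leq(m-2)\,l .
\end{equation}
Each $\sigma_x$ is an integer, so $l\geq\frac{m}{m-2}\left\lceil\frac{rn}{n-2}\right\rceil$. The possibilities are as follows.
\[
\begin{array}{c|cc|cccccc}
 & \multicolumn{2}{c|}{r=1} & \multicolumn{6}{c}{r=2}\\
(m,n) & (3,3)&(3,4) & (3,3)&(3,4)&(3,5)&(3,6)&(4,4)&(4,5)\\ \hline
l\geq & 9&6 & 18&12&12&9&8&8\\
\text{size}\geq & 15&\mathbf{13} & 24&19&20&18&\mathbf{16}&17
\end{array}
\]
This proves the bound and (1), and shows that nothing was discarded.

In the two surviving cases $rn/(n-2)=2r$ and $(m-2)l=2rm$. Hence \eqref{eq_y} and \eqref{eq_x} are equalities throughout, $\sigma_x=2r$, and the sum in Proposition \ref{prop_avoid} equals $r$ for every pair. Equality in \eqref{eq_x} gives $\alpha_p<m$ for all $p$, and then equality in \eqref{eq_y} gives $\beta_p=2$. It follows that $\alpha_p=2$ as well: for $m=3$ because $\alpha_p<m$, and for $m=n=4$ by symmetry. This proves (2).

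If two squares share two edges, then they have a common side and their other sides meet. Their union is then a rectangle, and its loops are generated by the loops of the two squares because their intersection is connected. Replacing them by their union lowers the size without changing the group, which contradicts the bound. This proves (3).
\end{proof}

\begin{rem}\label{rem_poset}
If $p<q$ in $B$ then $M_p\supseteq M_q$ and $N_p\subseteq N_q$. So if the rectangles of $\RR_X$ are distinct squares, then $B$ is an antichain and $\RR_X$ determines $X$. Conversely, a connected system of distinct squares defines a poset on $M\cup B\cup N$, in which $y<x$ for the edges $xy$ of $\Gamma$, and $y<p<x$ for the edges $xy$ of $R_p$. Its order complex is $\Gamma$ with a disc attached along each square.

For a vertex $v$ of $\Gamma$, let $L_v$ be the multigraph on the neighbours of $v$ which has one edge for each square containing $v$, namely the side not containing $v$. This is the link of $v$ in the square complex. If every $L_v$ is a cycle, the complex is a closed surface.
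\end{rem}

\section{Minimal finite models of the real projective plane}

In this section we prove the two statements about 13 points. Let $\Pp_2$ be the poset given by $M=\{1,2,3\}$, $N=\{a,b,c,d\}$, the complete bipartite graph, and the squares
\[23\times ab,\quad 23\times cd,\quad 13\times ac,\quad 13\times bd,\quad 12\times ad,\quad 12\times bc .\]
Let $\Pp_1$ be its opposite. (The names of all the models are those of \cite{CO}.) Each $L_x$ with $x\in M$ is a $4$--cycle, each $L_y$ with $y\in N$ is a triangle, and the Euler characteristic is $7-12+6=1$. So both posets are models of the projective plane. They have different numbers of maximal points.

\begin{theo}\label{theo_13}
Let $X$ be a finite connected T$_0$--space such that $\pi_1(X)$ is not free. Then $\#X\geq13$, with equality if and only if $X$ is homeomorphic to $\Pp_1$ or $\Pp_2$.
\end{theo}

\begin{proof}
The bound follows from Propositions \ref{prop_pi1} and \ref{prop_count} with $r=1$. Suppose that $\#X=13$. Passing to the opposite poset if necessary, we have $m=3$ and $n=4$.

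For $x\in M$, exactly two squares do not contain $x$, and each $y\in N$ lies outside exactly one of these two. So they are $(M-\{x\})\times C$ and $(M-\{x\})\times(N-C)$ for a perfect matching $\{C,N-C\}$ of $N$. By Proposition \ref{prop_count}(3), different points $x$ give different matchings. As $N$ has only three perfect matchings, the squares are those of $\Pp_2$ up to relabelling. They cover $M\times N$, so $\Gamma$ is complete, and $X\cong\Pp_2$ by Remark \ref{rem_poset}.
\end{proof}

\begin{coro}
The minimal finite models of the real projective plane are $\Pp_1$ and $\Pp_2$.
\end{coro}

We turn to torsion in higher degrees, which is the conjecture of Hardie, Vermeulen and Witbooi \cite{HVW}.

\begin{theo}\label{theo_torsion}
If $X$ is a finite T$_0$--space and $H_k(X)$ has torsion for some $k$, then $\#X\geq13$.
\end{theo}

\begin{proof}
Let $X$ be a smallest counterexample. It is connected, its proper subspaces have torsion-free homology, and $k\geq2$ by Theorem \ref{theo_13}. The exact sequence
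\[H_k(\lk(p))\to H_k(X-\{p\})\to H_k(X)\to H_{k-1}(\lk(p))\]
shows that $H_k(\lk(p))\neq0$ for every $p\in X$. In particular no link is a cone, and every point lies in a chain with at least four points. So every minimal point lies below a point of $B$, and the sets $D$ and $E$ of maximal and minimal points of $B$ are disjoint.

Each $d\in D$ lies below at least two points of $M$, since $\lk(d)$ is not a cone. Also, for each $x\in M$ some $d\in D$ is not below $x$. Otherwise $U_x\supseteq B\cup N$, and then
\[H_k(X)\cong H_k(X,U_x)\cong\bigoplus_{x'\in M-\{x\}}H_{k-1}(\widehat U_{x'})\]
would be torsion-free. Counting the pairs with $d\not<x$ gives $m\leq(m-2)\,\#D$, that is, $(m-2)(\#D-1)\geq2$. Hence $\#(M\cup D)\geq6$. If equality holds then $(m,\#D)$ is $(4,2)$ or $(3,3)$, each $d$ is below exactly two points of $M$, and each $x$ is above all but one of the points of $D$. The graph $\K(M\cup D)$ is then a forest or a hexagon. Dually $\#(N\cup E)\geq6$, so both sets have six points and they partition $X$.

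Let $e\in E$. Then $\widehat U_e$ is discrete and $\widehat F_e\subseteq M\cup D$. If $\K(\widehat F_e)$ were a forest, $\lk(e)$ would have the homology of a graph, contrary to $H_k(\lk(e))\neq0$. So $\K(M\cup D)$ is a hexagon and $\widehat F_e=M\cup D$ for all $e\in E$. Therefore $\K(X)$ is the join of a circle with the graph $\K(N\cup E)$. This is the double suspension of a graph, so its homology is torsion-free, a contradiction.
\end{proof}

\section{Minimal finite models of the torus and the Klein bottle}

We first describe the four models. Take $M=\{1,2,3,4\}$, $N=\{a,b,c,d\}$ and the complete bipartite graph. The perfect matchings of $M$ are
\[\lambda=\{12,34\},\qquad\mu=\{14,23\},\qquad\nu=\{13,24\}.\]
We write $\lambda\times ab$ for the two squares $12\times ab$ and $34\times ab$, and similarly in the other cases. The models are given by the following squares.
\[
\begin{array}{ll}
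\T_{0,0}: & \lambda\times ab,\quad \mu\times bc,\quad \lambda\times cd,\quad \mu\times da;\\[2pt]
\Kl_{1,0}: & \lambda\times ab,\quad \mu\times bc,\quad \lambda\times cd,\quad \nu\times da;\\[2pt]
\T_{1,1}: & 12\times ac,\quad 12\times bd,\quad 34\times ad,\quad 34\times bc,\quad \mu\times ab,\quad \nu\times cd;\\[2pt]
\Kl_{0,1}: & 12\times ac,\quad 12\times bd,\quad 34\times ad,\quad 34\times bc,\quad \mu\times ab,\quad \mu\times cd.
\end{array}
\]

\begin{lemma}\label{lemma_models}
These four posets are pairwise non-isomorphic. The posets $\T_{0,0}$ and $\T_{1,1}$ are models of the torus, and $\Kl_{1,0}$ and $\Kl_{0,1}$ are models of the Klein bottle.
\end{lemma}

\begin{proof}
In the first two, $L_x$ is the cycle $abcd$ for all $x\in M$. In the last two, $L_1=L_2=abdc$ and $L_3=L_4=abcd$. Each $L_y$ with $y\in N$ is the union of two different perfect matchings, so it is a $4$--cycle too. We thus have closed surfaces of Euler characteristic $8-16+8=0$.

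Each surface is the union of the four discs $\K(U_x)$, $x\in M$, glued along the edges of the cycles $L_x$. It is orientable if and only if these cycles can be directed so that, for every square $xx'\times C$, the cycles $L_x$ and $L_{x'}$ traverse $C$ in opposite senses.

For the first two this asks that the union of the matchings used be a bipartite graph. That holds for $\lambda\cup\mu$ and fails for $\lambda\cup\mu\cup\nu$. For the last two, direct $L_1$ as $a\to b\to d\to c$. The six squares common to both lists are consistent with exactly one choice: $L_3$ is $a\to b\to c\to d$, and $L_2$, $L_4$ are the reverses of $L_1$, $L_3$. Then $L_1,L_4$ run from $d$ to $c$, and $L_2,L_3$ run from $c$ to $d$. This is compatible with $\nu\times cd$ but not with $\mu\times cd$.

Finally, the two models of each surface are distinguished by whether all the cycles $L_x$, $x\in M$, coincide.
\end{proof}

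\begin{theo}\label{theo_16}
Let $X$ be a finite connected T$_0$--space such that $\pi_1(X)$ is not the free product of a cyclic group and a free group. Then $\#X\geq16$, with equality if and only if $X$ is homeomorphic to $\T_{0,0}$, $\T_{1,1}$, $\Kl_{1,0}$ or $\Kl_{0,1}$.
\end{theo}

\begin{proof}
The bound follows from Propositions \ref{prop_pi1} and \ref{prop_count} with $r=2$, and the four spaces attain it by Lemma \ref{lemma_models}. Suppose that $\#X=16$, so that $m=n=4$ and there are eight squares.

Each $x\in M$ lies outside four squares, by symmetry so does each $y\in N$, and each pair $(x,y)$ is avoided by two. Hence exactly $8-4-4+2=2$ squares contain both $x$ and $y$. So $\Gamma$ is complete, and each $L_x$ is a $2$--regular multigraph on $N$. By Proposition \ref{prop_count}(3) it has no multiple edges, so it is one of the three $4$--cycles on $N$.

Let $C\subseteq N$ be a pair. By Proposition \ref{prop_count}(3) again, the squares with side $C$ have disjoint sides in $M$. These sides form a perfect matching of the set of those $x$ for which $C$ is an edge of $L_x$, so this set has even cardinality. Exactly one $4$--cycle on $N$ omits $C$. It follows that each $4$--cycle occurs an even number of times among $L_1,\dots,L_4$. Up to relabelling there are two cases.

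\underline{Case 1}: $L_x=abcd$ for all $x$. Each of the edges $ab$, $bc$, $cd$, $da$ carries a perfect matching of $M$. Consecutive edges carry different matchings, since otherwise two squares would share two edges. Relabelling $M$ permutes the three matchings arbitrarily, so up to symmetry the sequence of matchings is $\lambda,\mu,\lambda,\mu$ or $\lambda,\mu,\lambda,\nu$. These give $\T_{0,0}$ and $\Kl_{1,0}$.

\underline{Case 2}: $L_1=L_2=abdc$ and $L_3=L_4=abcd$. The squares $12\times ac$, $12\times bd$, $34\times ad$ and $34\times bc$ are forced. Each of $ab$ and $cd$ carries a perfect matching of $M$. Neither matching is $\lambda$, since $12\times ab$ and $12\times cd$ each share two edges with $12\times ac$. Interchanging $3$ and $4$ swaps $\mu$ and $\nu$, so we may assume that $ab$ carries $\mu$. The two choices for $cd$ give $\T_{1,1}$ and $\Kl_{0,1}$.

By Remark \ref{rem_poset}, $X$ is the corresponding poset.
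\end{proof}

\begin{coro}
The minimal finite models of the torus are $\T_{0,0}$ and $\T_{1,1}$, and those of the Klein bottle are $\Kl_{1,0}$ and $\Kl_{0,1}$.
\end{coro}

\section{Splitting properties}

The proof of the results in the introduction is complete. This section recovers the intermediate Theorems 5.6 and 6.3 of \cite{CO}, by a condensed version of the count given there.

Call a subspace of $X$ \emph{inessential} if all its loops are null-homotopic in $X$. Property (S1) says that $X$ is the union of two inessential subspaces. Property (S2) says that $X$ is the union of an inessential subspace and a subspace whose components are weakly contractible, except possibly for one which is weakly equivalent to $S^1$.

\begin{prop}
A finite connected T$_0$--space $X$ satisfies \textup{(S1)} if $\#X\leq12$, and \textup{(S2)} if $\#X\leq15$.
\end{prop}

\begin{proof}
Suppose that $\widehat F_p$ has a minimum $p'$, or that $\widehat U_p$ has a maximum $p'$. Then $X$ deformation retracts onto $X-\{p\}$ by sending $p$ to $p'$ \cite{Sto}. A splitting of $X-\{p\}$ extends to $X$ by adding $p$ to a part which contains $p'$. So we may assume that there is no such $p$ and that $\#X>1$. Then $\alpha_p,\beta_p\geq2$ for all $p\in B$.

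For $(x,y)\in M\times N$, the subspaces $V=U_x\cup N$ and $W=F_y\cup M$ have contractible components. They cover all of $X$ except the points $p$ for which $R_p$ avoids $(x,y)$. If there is no such point, (S1) and (S2) hold. We may therefore assume that every pair is avoided, and so $m,n\geq3$.

Suppose that $R_p$ is the only rectangle avoiding $(x,y)$ and that $\alpha_p=2$. Then $W\cup\{p\}$ is $W$ with a cone attached over $\widehat F_p$, which has two maximal points. If $\widehat F_p$ is connected, then $W\cup\{p\}$ has simply connected components. If not, $\widehat F_p$ has two contractible components, and attaching the cone amounts to attaching one arc. In both cases $V$ and $W\cup\{p\}$, in a suitable order, give (S2). The case $\beta_p=2$ is dual.

Let $s=m+n$. A rectangle whose sides both have at least $j$ points avoids a fraction of the pairs that is at most $(1-j/m)(1-j/n)\leq(1-2j/s)^2$. If (S2) fails, every pair is avoided by two rectangles or by one with $\alpha_p,\beta_p\geq3$. For $\#X\leq15$ this gives
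\[2\leq(15-s)\max\{(1-4/s)^2,\ 2(1-6/s)^2\},\]
which is false for each $s=6,\dots,14$.

If (S1) fails and $\#X\leq12$, then $1\leq(12-s)(1-4/s)^2$. Among $s=6,\dots,11$ this holds only for $s=8$, where it is an equality. So $m=n=l=4$, the rectangles are squares, and each pair is avoided exactly once. Hence the squares are distinct, $B$ is an antichain, and each vertex of $\Gamma$ lies in exactly two squares. If two squares have the same side in $M$, the other two both have the complementary side. So at most one of the three divisions of $B$ into two pairs contains a pair with equal sides in $M$, and the same holds for $N$. Choose a division $B=B'\sqcup B''$ of neither kind. Then $\K(M\cup B')$ and $\K(N\cup B'')$ are forests, so (S1) holds after all.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} M. Adamaszek, \emph{Small flag complexes with torsion}, Canad. Math. Bull. 57 (2014), 225--230.

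\bibitem{ABHK} S. Avvakumov, A. Balitskiy, A. Hubard and R. Karasev, \emph{Systolic inequalities for the number of vertices}, arXiv:2106.10429.

\bibitem{Bar} J. A. Barmak, \emph{Algebraic topology of finite topological spaces and applications}, Lecture Notes in Math. 2032, Springer, 2011.

\bibitem{BM} J. A. Barmak and E. G. Minian, \emph{Minimal finite models}, J. Homotopy Relat. Struct. 2 (2007), 127--140.

\bibitem{BM2} J. A. Barmak and E. G. Minian, \emph{$G$-colorings of posets, coverings and presentations of the fundamental group}, arXiv:1212.6442.

\bibitem{CO} N. Cianci and M. Ottina, \emph{Poset splitting and minimality of finite models}, J. Combin. Theory Ser. A 157 (2018), 120--161. Numbering refers to the 2015 preprint, arXiv:1512.06088.

\bibitem{DO} B. Dan{\i}\c{s} and \.I. A. \"O\u{g}\"ut, \emph{Conclusive posets and torsion in first homology}, arXiv:2601.16730.

\bibitem{DO2} B. Dan{\i}\c{s} and \.I. A. \"O\u{g}\"ut, \emph{Sharp lower bounds for torsion in the first homology of order complexes}, another version of arXiv:2601.16730.

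\bibitem{HVW} K. A. Hardie, J. J. C. Vermeulen and P. J. Witbooi, \emph{A nontrivial pairing of finite $T_0$ spaces}, Topology Appl. 125 (2002), 533--542.

\bibitem{McC} M. C. McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. 33 (1966), 465--474.

\bibitem{SW} P. Scott and T. Wall, \emph{Topological methods in group theory}, in Homological group theory, London Math. Soc. Lecture Note Ser. 36, Cambridge Univ. Press, 1979, 137--203.

\bibitem{Sto} R. E. Stong, \emph{Finite topological spaces}, Trans. Amer. Math. Soc. 123 (1966), 325--340.

\end{thebibliography}

\end{document}
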